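\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\pref}{\succ}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\up}[2]{\langle #1\rangle^{\uparrow}_{#2}}
\newcommand{\down}[2]{\langle #1\rangle^{\downarrow}_{#2}}
\newcommand{\AD}{\textsc{Alternative Deletion}}
\newcommand{\HS}[1]{$#1$-\textsc{Hitting Set}}

\title{How well can one approximate the distance to\\ a nicely structured preference profile?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well one can approximate the number of alternatives that must be deleted to bring a preference profile into a restricted domain. Bredereck, Chen, and Woeginger proved that computing this number is NP-hard for seven domains. For five of them we determine the approximation threshold. For single-crossing profiles we improve the best known ratio from $6$ to $4$ and show that every smaller ratio is NP-hard. For group-separable profiles we improve the ratio from $4$ to $2+\eps$ in randomized polynomial time. Under the Unique Games Conjecture no ratio below $2$ is possible there, and we prove that the known ratio $3$ is optimal for value-restricted, best-restricted, and worst-restricted profiles.
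\end{abstract}

\section{Introduction}

Majority voting can produce cycles, and many voting rules are hard to evaluate. Both difficulties often disappear when the preferences of the voters come from a \emph{restricted domain}. Besides the well-known single-peaked domain, the classical examples are the following (Section~\ref{sec:def} has the definitions).
\begin{itemize}
\item In a \emph{value-restricted} profile~\cite{Sen66}, every triple of alternatives has a member that avoids one of the three positions within the triple. Prescribing that position gives the \emph{best-}, \emph{medium-}, and \emph{worst-restricted} profiles.
\item In a \emph{group-separable} profile~\cite{Inada64}, every set of alternatives falls into two parts that no voter interleaves.
\item In a \emph{single-crossing} profile~\cite{Mirrlees71,Roberts77}, the voters can be lined up so that the opinion on each pair of alternatives changes at most once.
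\end{itemize}

A few unusual voters or alternatives suffice to destroy any of these properties. Bredereck, Chen, and Woeginger~\cite{BCW16} therefore asked how many voters, or how many alternatives, must be deleted to obtain a property~$\Pi$, and classified the resulting problems as polynomial-time solvable or NP-hard. We consider the second question, $\Pi$ \AD. It is tractable for single-peaked and single-caved profiles~\cite{ELP17} and NP-hard for the seven other properties in~\cite{BCW16}.

Each of these properties is characterized by finitely many forbidden configurations. Elkind and Lackner~\cite{EL14} used this to obtain approximation algorithms whose ratio is the largest number of alternatives in such a configuration. Their ratios are the ones recorded in the survey~\cite{Survey}, and we know of no later improvement. The reductions in~\cite{BCW16} start from \textsc{Vertex Cover} and \textsc{Max2Sat} and do not exclude ratio~$2$ for any property.

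\paragraph{Results of this paper.}
We close this gap for five of the seven properties; see Table~\ref{tab:results}. The thresholds turn out to be $2$, $3$, and $4$. For the single-crossing and the group-separable property they are smaller than the size of the largest forbidden configuration.

\begin{table}[t]
\centering
\begin{tabular}{@{}lcll@{}}
\toprule
Restriction & Previous ratio~\cite{EL14} & New ratio & NP-hard ratio\\
\midrule
Single-crossing & $6$ & $4$ (Theorem~\ref{thm:sc-alg}) & $4-\eps$ (Theorem~\ref{thm:sc-hard})\\
Group-separable & $4$ & $2+\eps$ (Theorem~\ref{thm:gs}) & $2-\eps$ ($*$, Proposition~\ref{prop:gs-hard})\\
\midrule
Value-restricted & $3$ & -- & $3-\eps$ ($*$, Theorem~\ref{thm:vr})\\
Best-restricted & $3$ & -- & $3-\eps$ ($*$, Theorem~\ref{thm:vr})\\
Worst-restricted & $3$ & -- & $3-\eps$ ($*$, Theorem~\ref{thm:vr})\\
\bottomrule
\end{tabular}
\caption{Approximability of $\Pi$ \AD{} in polynomial time, for every fixed $\eps>0$. The $(2+\eps)$-approximation is randomized. Bounds marked $*$ use the Unique Games Conjecture; without it, the last three hold with $1+\sqrt2$ in place of~$3$. The bound $2-\eps$ is implicit in~\cite{BCW16}.}
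\label{tab:results}
\end{table}

Our lower bounds come from approximation-preserving reductions from \textsc{Hitting Set}, and the reductions themselves need no hypothesis. A proof of the Unique Games Conjecture (UGC) has recently been announced~\cite{UGC26}; we nevertheless mark each use of it. For the two remaining properties of~\cite{BCW16}, medium-restriction and $\beta$-restriction, we do not determine the threshold.

\paragraph{Related work.}
Elkind and Lackner~\cite{EL14} also prove lower bounds that match some of their ratios; to our knowledge these concern the deletion of voters. Other measures of closeness are studied for single-peaked profiles in~\cite{ELP17}, for single-crossing profiles in~\cite{JPE18}, and for group-separable profiles in~\cite{F26}. Our proofs draw on the following earlier ideas.
\begin{itemize}
\item Cohen, Elkind, and Lakhani~\cite{CEL19} treat the single-crossing case with a \emph{prescribed} order of the voters, where the problem amounts to \textsc{Vertex Cover}. They plant obstructions along a sorting process. We do the same with whole blocks of alternatives. Guessing the first voter and then looking for nested sets of disagreements is the basis of the algorithms in~\cite{BCW16,EFS12}.
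\item Lokshtanov et al.~\cite{L18} give a randomized $2$-approximation for feedback vertex set in tournaments. They sample a pivot that the optimum keeps, delete pairs that conflict with it, and recurse. Our algorithm for group-separability follows this plan and uses the tree structure of group-separable profiles~\cite{Karpov19}. The new difficulty is that the pivots do not tell us where to divide the instance.
\item Guruswami and Lee~\cite{GL17} transfer the hardness of \textsc{Hitting Set} to graph deletion problems by replacing each vertex with many copies. We also use copies, and we coordinate them by the classical coloring of the pairs of points of an affine plane by their slopes.
\end{itemize}

\paragraph{Article outline.}
Section~\ref{sec:def} fixes the notation and sets up the common part of our reductions. Section~\ref{sec:vr} treats the value-, best-, and worst-restricted properties, Section~\ref{sec:gs} the group-separable property, and Section~\ref{sec:sc} the single-crossing property. Section~\ref{sec:concl} lists open questions.

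\section{Preliminaries and basic notations}\label{sec:def}

A \emph{profile} consists of a set $A$ of $m$ alternatives and of $n$ voters, each with a linear order $\pref$ on~$A$. For disjoint sets, $B\pref C$ means that $b\pref c$ for all $b\in B$ and $c\in C$. We also use $\pref$ to concatenate orders. A set $X\subseteq A$ \emph{has property}~$\Pi$ if the profile restricted to $X$ has it. All properties below are inherited by subsets and can be tested in polynomial time (see~\cite{BCW16}).

\subsection{Value-restricted profiles}
A triple of alternatives is \emph{worst-diverse} if each of its members is ranked last within the triple by some voter. \emph{Best-diverse} and \emph{medium-diverse} triples are defined likewise with the first and the middle position. A profile is \emph{worst-restricted} (\emph{best-restricted}, \emph{medium-restricted}) if it has no triple of the respective kind. It is \emph{value-restricted} if no triple is of all three kinds at once. A triple $\{a,b,c\}$ is \emph{cyclic} if the orders $a\pref b\pref c$, $b\pref c\pref a$, and $c\pref a\pref b$ all occur. A cyclic triple is of all three kinds.

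\subsection{Group-separable profiles}
A \emph{split} of $X\subseteq A$ is a partition into non-empty sets $X_1,X_2$ such that every voter has $X_1\pref X_2$ or $X_2\pref X_1$. A profile is \emph{group-separable} if every set of at least two alternatives has a split. A cyclic triple has none.

An alternative $b$ \emph{separates} $a$ and $a'$ if some voter ranks $b$ strictly between them. A subset $C\subseteq X$ is a \emph{clone set} of $X$ (see~\cite{EFS12}) if no member of $X\setminus C$ separates two members of~$C$. Three facts are immediate. Intersections of clone sets of $X$ are clone sets of~$X$. The two parts of a split of a clone set of $X$ are clone sets of~$X$. If $C$ is a clone set of $X$ and $X'\subseteq X$, then $C\cap X'$ is a clone set of~$X'$.

\subsection{Single-crossing profiles}
A profile is \emph{single-crossing} if there is a linear order of the voters along which the relative order of every pair of alternatives changes at most once. Four voters form a \emph{$\delta$-configuration} on two pairs of alternatives if they realize all four ways of ordering these pairs. A single-crossing profile has no $\delta$-configuration, because two changes produce at most three combinations.

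\subsection{The central problem and Hitting Set}\label{sec:copies}
A set $K\subseteq A$ is a \emph{$\Pi$-deletion set} if $A\setminus K$ has property~$\Pi$.
\begin{quote}
$\Pi$ \AD\\
\textbf{Input:} A profile.\\
\textbf{Task:} Find a smallest $\Pi$-deletion set.
\end{quote}
\begin{quote}
\HS{d}\\
\textbf{Input:} A vertex set $U=\{1,\dots,r\}$ and edges $e_1,\dots,e_s\subseteq U$ of size~$d$, where $s\ge1$.\\
\textbf{Task:} Find a smallest \emph{hitting set}, that is, a subset of $U$ that meets every edge.
\end{quote}
A \emph{$\rho$-approximation} returns a feasible set of size at most $\rho$ times the optimum. We use the following known results.

\begin{fact}\label{fact:hs}
For every fixed $\eps>0$ it is NP-hard to approximate
\begin{enumerate}
\item[(a)] \HS{4} within $4-\eps$, and \HS{3} within $1+\sqrt2-\eps$ (Karthik and Minzer~\cite[Section~1.2.1]{KM26});
\item[(b)] \HS{d} within $d-\eps$ for every fixed $d\ge2$, if the UGC holds (Khot and Regev~\cite{KR08}).
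\end{enumerate}
\end{fact}

The cited constructions have vertex weights. These are removed in the usual way with an arbitrarily small loss: round them to polynomially bounded integers, replace a vertex of weight $w$ by $w$ twins, and replace each edge by all choices of twins of its vertices. A minimal hitting set then contains all twins of a vertex or none.

Our two main reductions use the same alternatives. Take an instance of \HS{d} and a prime $p>s$. Put $N=p^2$ and identify $1,\dots,N$ with the points of the plane~$\mathbb F_p^2$. A pair $i<j$ has \emph{type} $t\in\{1,\dots,s\}$ if the line through $i$ and $j$ has slope~$t$. All other pairs have no type. For every $u\in U$ and $1\le i\le N$ we create an alternative~$u_i$, a \emph{copy} of~$u$. The set $U_i=\{u_i\mid u\in U\}$ is the $i$th \emph{block}. We write $\up{a,b}{i}$ for the order $a_i\pref(a+1)_i\pref\dots\pref b_i$, which is empty if $a>b$, and $\down{a,b}{i}$ for its reverse. Let $\seq{U_i}=\up{1,r}{i}$.

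\begin{lemma}\label{lem:copies}
Suppose that for every instance of \HS{d} and every prime $p>s$ one can construct, in time polynomial in $r$ and $p$, a profile on $U_1\cup\dots\cup U_N$ such that:
\begin{enumerate}
\item[(H1)] the copies of the vertices of any hitting set form a $\Pi$-deletion set;
\item[(H2)] if $i<j$ has type $t$, then every $\Pi$-deletion set contains $u_i$ or $u_j$ for some $u\in e_t$.
\end{enumerate}
Then for every fixed $\eps>0$, a polynomial-time $\rho$-approximation for $\Pi$ \AD{} yields a polynomial-time $(1+\eps)\rho$-approximation for \HS{d}.
\end{lemma}

\begin{proof}
Let $p$ be the least prime with $p\ge s(1+1/\eps)$; by Bertrand's postulate $p=O(s)$. Let $\tau$ be the size of a smallest hitting set. By (H1), the approximation returns a deletion set $K$ with $|K|\le\rho N\tau$. Put $K_i=\{u\in U\mid u_i\in K\}$.

Fix an edge $e_t$. The plane is covered by $p$ lines of slope~$t$. By (H2), each of them contains at most one point $i$ with $K_i\cap e_t=\emptyset$. Summing over the edges, at most $sp$ of the sets $K_i$ fail to be hitting sets. The smallest of the others has size at most
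\[
\frac{|K|}{p^2-sp}\le\frac{p}{p-s}\,\rho\tau\le(1+\eps)\rho\tau.\qedhere
\]
\end{proof}

\section{Value-restricted properties}\label{sec:vr}

We want to turn every edge into a cyclic triple. The danger is that the voters for different edges together create further worst-diverse triples. We avoid this by letting each voter move just one alternative out of its block, and by making all voters who move the same alternative nearly agree on the earlier blocks.

\begin{theorem}\label{thm:vr}
Let $\Pi\in\{$value-restricted, best-restricted, worst-restricted$\}$ and $\eps>0$. It is NP-hard to approximate $\Pi$ \AD{} within $1+\sqrt2-\eps$ and, under the UGC, within $3-\eps$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:copies} with $d=3$, and then Fact~\ref{fact:hs}. Reversing all preference orders exchanges best-restriction and worst-restriction, so we only consider the value-restricted and the worst-restricted property.

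For every pair $i<j$ we define an order $L_{ij}$ of the block~$U_i$. If the pair has no type, let $L_{ij}=\seq{U_i}$. If it has type $t$ and $e_t=\{a,b,c\}$ with $a<b<c$, let
\[
P_{ij}=\up{a+1,b-1}{i},\qquad
Q_{ij}=\down{1,a-1}{i}\pref\up{b+1,r}{i},\qquad
L_{ij}=P_{ij}\pref a_i\pref b_i\pref Q_{ij}.
\]
In this case we call $\{a_i,b_i,c_j\}$ a \emph{planted triple}, and we create three voters for the pair $i<j$. Their preference orders are
\begin{multline*}
L_{1j}\pref\dots\pref L_{i-1,j}\pref P_{ij}\pref T\pref Q_{ij}\pref L_{i+1,j}\pref\dots\pref L_{j-1,j}\\
\pref\down{1,c-1}{j}\pref\up{c+1,r}{j}\pref\seq{U_{j+1}}\pref\dots\pref\seq{U_N},
\end{multline*}
where $T$ is $a_i\pref b_i\pref c_j$, or $b_i\pref c_j\pref a_i$, or $c_j\pref a_i\pref b_i$. We say that these voters \emph{lift}~$c_j$. There are no other voters, so the construction takes polynomial time. It has the following properties.
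\begin{enumerate}
\item[(i)] If a voter's order is restricted to one block, then each initial segment consists of the copies of consecutive vertices.
\item[(ii)] If $x$ lies in an earlier block than $w$, then every voter who does not lift $w$ has $x\pref w$.
\item[(iii)] Let $i<j$. A voter who lifts a member of $U_j$ orders $U_i$ as $L_{ij}$, except that a voter of the pair $i<j$ itself may exchange the two neighbors $a_i,b_i$ of its planted triple.
\end{enumerate}

Every planted triple is cyclic, which gives (H2) for both properties. For (H1), we claim that every worst-diverse triple is planted. Take such a triple and let $U_j$ be the last block that it meets. If all three members lie in $U_j$, then by (i) the copy of the middle vertex is never last. If exactly two lie in $U_j$, then each voter leaves one of these two unlifted, so by (ii) the third member is never last. Hence the triple consists of one alternative $w\in U_j$ and two alternatives $x,x'$ from earlier blocks.

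Consider a voter who ranks $x$ last in the triple and a voter who ranks $x'$ last. By (ii) both lift~$w$, so neither lifts $x$ or~$x'$. They disagree on $\{x,x'\}$, so by (ii) again $x$ and $x'$ lie in a common block~$U_i$. By (iii), one of the two voters belongs to the pair $i<j$, and $\{x,x'\}=\{a_i,b_i\}$. This voter lifts $c_j$, so $w=c_j$. This proves the claim.

Deleting all copies of the vertices of a hitting set destroys every planted triple. The remaining profile is worst-restricted, and hence value-restricted.
\end{proof}

For example, let $r=5$ and suppose that the pair $1<2$ has the type of the edge $\{2,4,5\}$. The orders of its three voters begin with
\[
3_1\pref T\pref1_1\pref5_1\pref4_2\pref3_2\pref2_2\pref1_2\pref\seq{U_3},
\]
where $T$ runs through the three rotations of $2_1\pref4_1\pref5_2$.

\section{The group-separable property}\label{sec:gs}

We first record the lower bound. The construction is that of~\cite[Theorem~2 and Corollary~2]{BCW16}, with more dummy alternatives.

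\begin{prop}\label{prop:gs-hard}
Under the UGC, it is NP-hard to approximate \textsc{Group-Separable} \AD{} within $2-\eps$, for every $\eps>0$.
\end{prop}

\begin{proof}
Given an instance of \HS{2}, take the vertices and a set $O$ of $r$ dummies as alternatives. Create one voter $O\pref U$, and for each edge $\{a,b\}$ with $a<b$ two voters $a\pref b\pref O\pref U\setminus\{a,b\}$ and $b\pref O\pref U\setminus\{b\}$. Here $O$ has a fixed order, and sets of vertices are listed increasingly.

After a hitting set is deleted, each voter ranks at most one vertex above~$O$. So in any remaining set that contains a vertex, every voter ranks the largest vertex first or last. All voters agree on subsets of~$O$. Hence the remaining profile is group-separable. Conversely, an edge and a dummy form a cyclic triple. So a deletion set $K$ contains a hitting set or contains $O$, and in the second case $U$ is a hitting set of size at most~$|K|$. Now apply Fact~\ref{fact:hs}(b).
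\end{proof}

We now work towards a matching algorithm. It deletes some alternatives in order to create a large clone set, and then treats the inside and the outside of this set separately. The following standard observation justifies the second step.

\begin{lemma}\label{lem:subst}
Let $C$ be a clone set of $X$ and let $y\in C$. If $C$ and $(X\setminus C)\cup\{y\}$ are group-separable, then so is~$X$.
\end{lemma}

\begin{proof}
Let $T\subseteq X$ with $|T|\ge2$. If $T\subseteq C$ or $T\cap C=\emptyset$, then $T$ has a split by assumption. Otherwise take a split of $(T\setminus C)\cup\{y\}$ and replace $y$ by $T\cap C$. This is a split of $T$, since every voter compares each member of $T\setminus C$ with all members of $C$ in the same way.
\end{proof}

For the rest of this section we fix one voter and write $a<b$ if this voter prefers $a$ to~$b$. Intervals $[a,b]$, minima, and maxima refer to this order. Every clone set of $X$ is an interval of~$X$.

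Given two \emph{pivots} $y<z$, we define two kinds of pairs $(a,b)$ of alternatives.
\begin{itemize}
\item A \emph{left link} is the pair $(y,y)$, or a pair with $b<y\le a\le z$ such that $b$ separates $a$ and~$z$.
\item A \emph{right link} is the pair $(z,z)$, or a pair with $y\le a\le z<b$ such that $b$ separates $a$ and~$y$.
\end{itemize}
The second entry $b$ is the \emph{tip} of the link. A link \emph{lies in} a set if both of its entries do. The next lemma shows that each end of the smallest clone set around the pivots is certified by at most two alternatives.

\begin{lemma}\label{lem:links}
Let $X$ be group-separable and let $y<z$ be in~$X$. Let $b_L$ be the least tip of a left link lying in $X$, and let $b_R$ be the greatest tip of a right link lying in~$X$. Then $X\cap[b_L,b_R]$ is the smallest clone set of $X$ that contains $y$ and~$z$.
\end{lemma}

\begin{proof}
Let $C$ be this smallest clone set. It contains $X\cap[y,z]$, and hence the tip of every link lying in~$X$. As $C$ is an interval of $X$, it remains to show that $\min C$ and $\max C$ are tips of a left and a right link lying in~$X$. By symmetry we only treat $b=\min C$, and we may assume $b<y$.

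By the minimality of $C$, every split of $C$ has $y$ and $z$ in different parts. Among the splits $(F,G)$ of $C$ with $y\in F$ and $z\in G$, choose one with $|F|$ smallest. Then $F<G$, so $b\in F$ and $|F|\ge2$. Take a split $(F_1,F_2)$ of $F$ with $F_1<F_2$. Every voter ranks the three sets $F_1,F_2,G$ without interleaving them, and never with $G$ in the middle.

If every voter had $F_2$ in the middle, then $(F_1,F_2\cup G)$ would be a split of~$C$. It would have $y\in F_1$, contradicting the choice of~$F$. So some voter ranks $F_1$ between $F_2$ and~$G$. Thus $b\in F_1$ separates $a=\max F\in F_2$ and $z\in G$. Since $y\le a<z$, the pair $(a,b)$ is a left link.
\end{proof}

The recursion needs a slightly more general problem. An \emph{instance} is a pair $(W,Z)$ with $Z\subseteq W\subseteq A$. A \emph{solution} is a group-separable set $X$ with $Z\subseteq X\subseteq W$, and its \emph{cost} is $|W\setminus X|$. The alternatives in $W\setminus Z$ are \emph{free}, and $q$ denotes their number. From now on intervals are taken within~$W$.

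\begin{lemma}\label{lem:balanced}
If $q\ge18$ and $X$ is a solution of cost less than $q/2$, then $X$ has a clone set $C$ such that both $C$ and $X\setminus C$ contain more than $q/6$ free alternatives.
\end{lemma}

\begin{proof}
The set $X$ contains $q'>q/2$ free alternatives. Start with $C=X$. While $C$ contains more than $2q'/3$ free alternatives, split it and keep a part with at least half of them. The final set contains between $q'/3$ and $2q'/3$ free alternatives.
\end{proof}

An interval $J$ is \emph{balanced} if both $J$ and $W\setminus J$ contain at least $q/18$ free alternatives. For $y\in J$, a \emph{conflict} of $(y,J)$ is a pair $(a,b)\in J\times(W\setminus J)$ such that $b$ separates $a$ and~$y$. A \emph{cut} is a triple $(y,J,D)$ in which $J$ is a balanced interval, $y\in J$, and $D\subseteq W\setminus(Z\cup\{y\})$ contains an entry of every conflict of $(y,J)$. For every cut,
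\begin{equation}\label{eq:clone}
J\setminus D\text{ is a clone set of }W\setminus D,
\end{equation}
because an alternative $b\ne y$ that separates $a$ and $a'$ also separates $y$ and one of $a,a'$.

We want a cut such that an unknown optimal solution deletes nearly half of $D$ or more. Trying all intervals would give a quasi-polynomial recursion. Instead, we delete the outermost links one by one and stop at a random time. If many of these links lie in the solution, we have a fair chance of stopping at one of them, and Lemma~\ref{lem:links} then gives us an end of a clone set. If few do, then we have made so many correct deletions that we can afford a minimum cut on top of them.

\begin{lemma}\label{lem:cut}
Let $1/\eta\ge8$ be an integer. There is a randomized polynomial-time procedure that, given an instance with $q\ge18$, either fails or returns a cut, and that has the following property. For every solution $X$ of cost less than $q/2$, with probability at least $(\eta/6)^4$ it returns a cut $(y,J,D)$ with
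\begin{equation}\label{eq:good}
y\in X\qquad\text{and}\qquad(1-4\eta)\,|D|\le2\,|D\setminus X|.
\end{equation}
\end{lemma}

\begin{proof}
The procedure maintains a set $D$, initially empty, and a set of \emph{locked} alternatives, which never enter~$D$. A \emph{move} on a pair lying in $W\setminus D$ adds the unlocked entries of the pair to~$D$.
\begin{enumerate}
\item Choose free alternatives $y,z$ independently and uniformly at random. Fail unless $y<z$. Lock $Z\cup\{y,z\}$.
\item Among the cuts with first entry $y$, compute a cut $(y,J_0,D_0)$ with $\kappa=|D_0|$ minimum. Fail if there is none, and return it if $\kappa=0$. Put $h=\kappa/\eta$.
\item Perform the following \emph{sweep}, first for left links and then for right links.

Let $t=h$ with probability $1/2$, and otherwise draw $t$ uniformly from $\{0,\dots,h-1\}$. The \emph{current link} is the left link in $W\setminus D$ with the least tip (in the second sweep, the right link in $W\setminus D$ with the greatest tip), with ties broken by a fixed rule. Repeatedly make a move on the current link, until the sweep has made $t$ moves or both entries of the current link are locked. If the sweep has made $h$ moves, return $(y,J_0,D\cup D_0)$ and halt. Otherwise call the current link \emph{final} and lock its entries.
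\item Let $J$ be the closed interval between the tips of the two final links. Fail if $J$ is not balanced.
\item While some conflict of $(y,J)$ lies in $W\setminus D$, make a move on it, failing if both entries are locked. Return $(y,J,D)$.
\end{enumerate}
The current link always exists, since $y$ and $z$ are locked. Step~2 is a minimum-weight vertex cover problem in a bipartite graph for each of $O(m^2)$ intervals, with prohibitive weights on $Z\cup\{y\}$. So the procedure runs in polynomial time, and whatever it returns is a cut. Now fix $X$, and let $C$ be as in Lemma~\ref{lem:balanced}.

\smallskip\noindent\emph{The pivots.}
Let $k>q/6$ be the number of free members of~$C$. With probability at least $1/18^2$, the pivot $y$ is among the first $\lceil k/3\rceil$ of them and $z$ is among the last $\lceil k/3\rceil$. Fix such a choice. Since $k-2\lceil k/3\rceil+2\ge k/3>q/18\ge1$, we have $y<z$, and $[y,z]$ contains at least $q/18$ free alternatives. The interval $[\min C,\max C]$ is disjoint from $X\setminus C$. Hence
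\begin{equation}\label{eq:bal}
\text{every interval $J$ with $[y,z]\subseteq J\subseteq[\min C,\max C]$ is balanced.}
\end{equation}
In particular $(y,[\min C,\max C],W\setminus X)$ is a cut, so Step~2 does not fail. If $\kappa=0$, then \eqref{eq:good} holds. Assume $\kappa\ge1$.

\smallskip\noindent\emph{The sweeps.}
Call a move \emph{wasted} if everything it adds to $D$ belongs to~$X$. Call a sweep \emph{good} if it wastes at most $\eta\kappa$ moves and, in addition, either makes $h$ moves or ends with a final link lying in~$X$. We claim that a sweep is good with probability at least $\eta^2/2$, given any history after which all locked alternatives belong to~$X$.

Consider the run of the sweep for $t=h$. The runs for smaller $t$ are initial parts of it. If this run wastes at most $\eta\kappa$ moves, then it is good, because it can only stop early at a link whose entries are locked. It is chosen with probability~$1/2$. Otherwise consider its first $\lfloor\eta\kappa\rfloor+1$ wasted moves. Each is made on a link lying in $X$, and at most $\eta\kappa$ wasted moves precede it. So stopping just before any of them is good. This gives more than $\eta\kappa$ good values of $t$ in $\{0,\dots,h-1\}$, of total probability at least $\eta\kappa/(2h)=\eta^2/2$. The claim follows.

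The hypothesis of the claim holds before the first sweep, and it still holds after a good sweep. Thus, with probability at least $18^{-2}(\eta^2/2)^2=(\eta/6)^4$, the pivots are as above and every sweep that is performed is good. We show that \eqref{eq:good} holds in this event. The moves add disjoint sets of one or two alternatives, and a move that is not wasted adds an alternative outside~$X$. The sweeps waste at most $2\eta\kappa$ moves in total. As long as no further move is wasted, we therefore have
\begin{equation}\label{eq:count}
|D|\le2\,|D\setminus X|+4\eta\kappa.
\end{equation}

\smallskip\noindent\emph{Case 1: a sweep makes $h$ moves.}
The returned set $D'=D\cup D_0$ has at least $h$ members, so $\kappa\le\eta|D'|$. By \eqref{eq:count},
\[
|D'|\le2\,|D'\setminus X|+4\eta\kappa+\kappa\le2\,|D'\setminus X|+2\eta|D'|,
\]
which implies~\eqref{eq:good} for the returned cut.

\smallskip\noindent\emph{Case 2: both sweeps end with final links.}
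Let $X'=X\setminus D$, with $D$ as it is after Step~3. This set is group-separable and contains both pivots and both final links. Every link lying in $X'$ was available throughout the sweeps. So the final links have the least and the greatest tip among the left and the right links lying in~$X'$. By Lemma~\ref{lem:links}, $X'\cap J$ is the smallest clone set of $X'$ containing $y$ and~$z$. It is contained in the clone set $X'\cap C$, so both ends of $J$ lie in $C$, and $J$ is balanced by~\eqref{eq:bal}.

Since $X'\cap J$ is a clone set of $X'$, no conflict of $(y,J)$ lies in~$X'$. So every conflict met in Step~5 has an entry outside $X$, and this entry is unlocked. Hence Step~5 neither fails nor wastes a move, and \eqref{eq:count} holds for the returned cut $(y,J,D)$. By the minimality of $\kappa$ we have $\kappa\le|D|$, and \eqref{eq:good} follows.
\end{proof}

\begin{theorem}\label{thm:gs}
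Let $0<\eps\le1/2$. There is a randomized algorithm for \textsc{Group-Separable} \AD{} that runs in time $n\cdot m^{O(\log(1/\eps))}$, always returns a deletion set, and achieves ratio $2+\eps$ with probability at least~$1/2$. There is also a deterministic $2$-approximation that runs in time $n\cdot m^{O(\log m)}$.
\end{theorem}

\begin{proof}
Put $\eta=1/\lceil16/\eps\rceil$, $\gamma=(\eta/6)^4$, and $\rho=2/(1-4\eta)\le2+16\eta\le2+\eps$. We run the following algorithm on $(A,\emptyset)$ and output the complement of the solution that it finds.

On an instance $(W,Z)$, report that there is no solution if $Z$ is not group-separable. If $q<18$, find an optimal solution by exhaustive search. Otherwise take $Z$ as a first candidate, and run the procedure of Lemma~\ref{lem:cut} independently $\lceil4/\gamma\rceil$ times. For each cut $(y,J,D)$ obtained, put
\[
W_1=J\setminus D,\qquad W_2=\bigl(W\setminus(J\cup D)\bigr)\cup\{y\},\qquad Z_i=(Z\cap W_i)\cup\{y\},
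\]
and solve $(W_1,Z_1)$ and $(W_2,Z_2)$ recursively with fresh randomness. If this gives solutions $X_1$ and $X_2$, add $X_1\cup X_2$ as a candidate. Return a cheapest candidate.

By \eqref{eq:clone}, $X_1$ is a clone set of $X_1\cup X_2$. So by Lemma~\ref{lem:subst} every candidate is a solution. The cost of $X_1\cup X_2$ is $|D|+|W_1\setminus X_1|+|W_2\setminus X_2|$. Since $J$ is balanced, both subinstances have at most $17q/18$ free alternatives. The recursion thus has depth $O(\log m)$ and branching $O(\eps^{-4})$, which gives the running time.

We show by induction on $q$ that if the instance has a solution, then with probability at least $1/2$ the returned cost is at most $\rho$ times the optimum. Let $q\ge18$ and let $X$ be optimal. If $X$ costs at least $q/2$, then the candidate $Z$, which costs $q$, is good enough. Otherwise each run yields a cut satisfying \eqref{eq:good} with probability at least~$\gamma$. For such a cut, $X\cap W_i$ is a solution of $(W_i,Z_i)$. By induction, with probability at least $1/4$ the resulting candidate costs at most
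\[
\rho\,|D\setminus X|+\rho\,|W_1\setminus X|+\rho\,|W_2\setminus X|=\rho\,|W\setminus X|.
\]
The equality holds because $D,W_1,W_2$ cover $W$ and overlap only in $y\in X$. The probability that no run succeeds is at most $(1-\gamma/4)^{4/\gamma}<1/2$.

For the deterministic algorithm, replace the random cuts by the following $O(m^3)$ attempts. For every balanced interval $J$ and every $y\in J$, lock $Z\cup\{y\}$ and run Step~5 from $D=\emptyset$. Suppose that $X$ costs less than $q/2$, and let $C$ be as in Lemma~\ref{lem:balanced}. Then $J=[\min C,\max C]$ is balanced, and for $y\in C$ no conflict of $(y,J)$ lies in~$X$. This attempt neither fails nor wastes a move, so $|D|\le2|D\setminus X|$. The same induction gives ratio~$2$, and the recursion has $m^{O(\log m)}$ nodes.
\end{proof}

\section{The single-crossing property}\label{sec:sc}

In this section we show that \textsc{Single-Crossing} \AD{} has the same approximation threshold as \HS{4}. We begin with the lower bound.

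\begin{theorem}\label{thm:sc-hard}
For every $\eps>0$, it is NP-hard to approximate \textsc{Single-Crossing} \AD{} within $4-\eps$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:copies} with $d=4$, and then Fact~\ref{fact:hs}(a). Start with the order $\seq{U_1}\pref\dots\pref\seq{U_N}$ and reverse the sequence of blocks by bubble sort. Each step exchanges two neighboring blocks, and every pair of blocks is exchanged exactly once.

Consider the step that exchanges $U_i$ and $U_j$, where $i<j$. If this pair has no type, we create no voter. Otherwise let $t$ be its type, and let $e_t=\{a,b,a',b'\}$ with $a<b<a'<b'$. We create a \emph{group} of four voters. Their orders arise from the order just before this step by replacing $\seq{U_i}\pref\seq{U_j}$ with
\begin{multline*}
\up{1,a-1}{i}\pref\up{1,b-1}{j}\pref\{a_i,b_j\}\pref\up{a+1,a'-1}{i}\pref\up{b+1,b'-1}{j}\\
\pref\{a'_i,b'_j\}\pref\up{a'+1,r}{i}\pref\up{b'+1,r}{j},
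\end{multline*}
where the two pairs in braces are ordered in all four ways. The construction takes polynomial time. The group forms a $\delta$-configuration on $\{a_i,b_j\}$ and $\{a'_i,b'_j\}$, which gives~(H2).

For (H1), delete all copies of the vertices of a hitting set. In each group this destroys at least one of the two pairs in braces. So the voters in the group of $i<j$ disagree on at most one remaining pair, and such a pair has one member in $U_i$ and one in~$U_j$. Within the group, put first the voters who prefer the member of~$U_i$ (if there is no such pair, use any order). Arrange the groups in the order of their steps.

We check that this order of the voters is single-crossing. All voters agree on any two alternatives of the same block. Now let $x\in U_i$ and $w\in U_j$ be remaining alternatives with $i<j$. The voters created before the exchange of $U_i$ and $U_j$ have $x\pref w$, and those created after it have $w\pref x$. If this exchange has a group, then its voters either agree on $\{x,w\}$, or those with $x\pref w$ come first. Hence the order of $x$ and $w$ changes at most once.
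\end{proof}

For example, if $r=4$ and $e_t=\{1,2,3,4\}$, then a group of type $t$ merges its two blocks into
\[
1_j\pref\{1_i,2_j\}\pref2_i\pref3_j\pref\{3_i,4_j\}\pref4_i.
\]

We turn to the algorithm. The ratio $6$ in~\cite{EL14} is caused by a forbidden configuration on three pairs of alternatives. Once the first voter is fixed, two pairs suffice. For a voter $v$ and a pair $f$ of alternatives, let $\Delta_v(f)$ be the set of voters who disagree with $v$ on~$f$. Let $\mathcal H_v$ be the family of all unions $f\cup g$ of two pairs such that neither of $\Delta_v(f)$ and $\Delta_v(g)$ contains the other.

\begin{lemma}\label{lem:chain}
Let $K\subseteq A$. The set $A\setminus K$ is single-crossing if and only if there is a voter $v$ such that $K$ meets every member of~$\mathcal H_v$.
\end{lemma}

\begin{proof}
The set $K$ meets every member of $\mathcal H_v$ exactly if the sets $\Delta_v(f)$ with $f\subseteq A\setminus K$ form a chain under inclusion. For the ``only if'' part, let $v$ be the first voter of a single-crossing order. Then all these sets are final segments of the order, so they form a chain. For the ``if'' part, sort the voters increasingly by the number of sets of the chain that contain them. Every set of the chain is then a final segment, so every pair changes its order at most once.
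\end{proof}

\begin{theorem}\label{thm:sc-alg}
\textsc{Single-Crossing} \AD{} has a deterministic polynomial-time $4$-approximation. Whether $k$ deletions suffice can be decided in time $4^k(nm)^{O(1)}$.
\end{theorem}

\begin{proof}
All families $\mathcal H_v$ can be computed in time $O(n^2m^4)$. For each $v$, choose a maximal collection of pairwise disjoint members of $\mathcal H_v$, and let $K_v$ be its union. Then $K_v$ meets every member of $\mathcal H_v$, so it is a deletion set by Lemma~\ref{lem:chain}. We return a smallest~$K_v$.

By Lemma~\ref{lem:chain}, an optimal deletion set $K$ meets every member of $\mathcal H_v$ for some~$v$. These members have at most four elements, so $|K_v|\le4|K|$. For the decision problem, try every $v$ and branch, to depth $k$, on the elements of a member of $\mathcal H_v$ that is not yet met.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have refined five of the NP-hardness results of~\cite{BCW16} to approximation thresholds. The threshold for deleting alternatives is $4$ for single-crossing profiles. Under the UGC it is $3$ for value-, best-, and worst-restricted profiles, and $2$ for group-separable profiles when randomization is allowed.

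Two properties remain open. For medium-restriction the threshold lies between $2$ and $3$, and for $\beta$-restriction it lies between $2$ and $4$, by the reductions of~\cite{BCW16} (under the UGC) and the method of~\cite{EL14}. A profile is group-separable exactly if it has both properties, but our algorithm relies on splits, which neither property guarantees by itself.

A second question is whether ratio $2$ for group-separability can be reached in deterministic polynomial time, as was recently achieved for feedback vertex set in tournaments~\cite{FVST26}.

\end{document}
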